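\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\def\M{{\bf M}}
\def\R{{\bf R}}
\def\e{\epsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Sharp heat kernel bounds]{Sharp heat kernel bounds, ancient solutions
and Perelman's lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided Gaussian bounds, with the optimal constant $4$ on both
sides, for the heat kernel of the conjugate heat equation on ancient Ricci
flows with nonnegative curvature operator. Neither a Type I bound nor
noncollapsing is assumed, and the constants depend only on the dimension.

We then look for an upper bound corresponding to Perelman's lower bound
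$(4\pi\tau)^{-n/2}e^{-\ell}$. On these ancient solutions there is one, with
the optimal exponent $\frac34\ell$. On general Ricci flows there is one in the
mean, and a pointwise one involving the curvature scale at the end point.
An example shows that without the curvature scale the pointwise bound is false.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to find the sharp form of the Gaussian bounds for the conjugate
heat equation on ancient solutions of the Ricci flow. The model is the theorem
of Li and Yau \cite{LY}: for a fixed metric with $\Ric\ge0$, the heat kernel
lies between multiples of $|B(x,\sqrt\tau)|^{-1}e^{-d^2/((4\mp\e)\tau)}$.
Q.~S.~Zhang \cite{Z} obtained Gaussian bounds on ancient $\kappa$ solutions
satisfying the Type I condition $R\le D_0/(1+|t|)$. The constants in his
exponents are unspecified and depend on $\kappa$ and $D_0$. He also pointed out
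that the general lower bound of Perelman \cite[\S9]{P} had no corresponding
upper bound.

Much has been done since. Cao and Zhang \cite{CZ} treated flows with
$\Ric\ge0$, with a lower bound that decays exponentially in $\int\max R\,dt$.
Y.~Zhang \cite{Zy} and Ma and Zhang \cite[\S2]{MZ} removed the Type I condition
for noncollapsed ancient solutions by centering the Gaussian where the reduced
distance is small. Their constants are again unspecified. For arbitrary Ricci
flows, Bamler \cite{B} proved an upper bound with constant $8+\e$ in terms of
the Nash entropy and the distance to an $H_n$-center; see \cite{CMZ} for the
noncompact case. Fang and Li \cite[Theorem 2.15]{FL} improved this to $4+\e$,
and Koirala \cite{Ko} found the sharp concentration profile. Bamler also
explains why no lower bound of this form should be expected for general flows.
We know of no lower bound with the optimal constant, even for all three
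dimensional $\kappa$ solutions.

Theorem \ref{th1} below gives the full Li--Yau estimate on all ancient
solutions satisfying Hamilton's trace Harnack inequality, collapsed or not.
Its upper half is a refinement of \cite{B,FL} in this setting. The main new
point is the lower half.

In Section 3 we turn to the upper bound that was missing in \cite{Z}. On the
same ancient solutions we find its optimal exponent (Theorem \ref{th2}). For
general Ricci flows we prove an integral version with a universal constant, and
a pointwise version involving the curvature scale at the end point (Theorem
\ref{th3}). Finally we show that the clean pointwise statement
$G\le C\tau^{-n/2}e^{-c\ell}$ fails for every $c>0$ in dimensions $n\ge5$, even
with positive scalar curvature and bounded Nash entropy (Theorem \ref{th4}).

Here is the idea of the lower bound. Perelman's estimate cannot give the
constant $4$, because at the tip of a steady soliton $\ell$ is close to
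$d^2/(3\tau)$. We use instead the length in the space-time metric
$g+(R+\frac1\tau)d\tau^2$. Hamilton's inequality implies that $\tau$ is a convex
function for this metric. Convexity lets us move a heat kernel measure at
constant speed along a space-time geodesic, while the time at which the measure
is evaluated stays beyond the time of its pole. The cost in relative entropy is
essentially a quarter of the squared length. Metrics of this kind come from
\cite[\S6]{P}, and the space-time reading of the Harnack inequality goes back to
Chow and Chu \cite{CC}. The interpolation is modeled on the proof of Wang's
log-Harnack inequality \cite{W}; compare Kuwada \cite{Ku}. Two differential
inequalities of known type are proved in the appendix.

We now fix the notation. $(\M^n,g(t))$, $t\in(-T,0]$, $T\le\infty$, is a
complete connected Ricci flow whose curvature is bounded on compact time
intervals. We always use backward time, denoted $\tau$, $\sigma$ or $\theta$.
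Thus $g_\tau=g(-\tau)$, and $d_\tau$, $B_\tau(x,r)$, $|\cdot|_\tau$ are its
distance, balls and volume. The heat kernel of the conjugate heat equation
$\partial_\tau u=\Delta u-Ru$ with pole $(p,\sigma)$ is $G(x,\tau;p,\sigma)$.
We put
\[
d\nu^\tau_{p,\sigma}=G(\cdot,\tau;p,\sigma)\,dg_\tau,\qquad
P_{\sigma,\tau}\varphi(p)=\int_\M\varphi\,d\nu^\tau_{p,\sigma}.
\]
These are probability measures. As a function of $(p,\sigma)$,
$P_{\sigma,\tau}\varphi$ solves the heat equation $\Box u=0$, where
$\Box=-\partial_\sigma-\Delta$. After a time translation the pole of interest
is $(x_0,0)$, and we write $G(x,\tau)$ and $\nu^\tau$ for its kernel and
measure. The reduced distance is
\[
\ell(x,\tau)=\frac1{2\sqrt\tau}\inf_\gamma\int_0^\tau\sqrt\sigma\,
(R+|\gamma'|^2)\,d\sigma,\qquad \gamma(0)=x_0,\quad\gamma(\tau)=x .
\]
By \cite[\S\S7, 9]{P}, $\min\ell(\cdot,\tau)\le n/2$ and
$G\ge(4\pi\tau)^{-n/2}e^{-\ell}$.

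\begin{definition}
The flow is an \emph{ancient Harnack solution} if $T=\infty$ and, for all
tangent vectors $X$,
\be\label{H}
H(X):=\partial_tR-2\langle\nabla R,X\rangle+2\Ric(X,X)\ge0 .
\ee
\end{definition}

Scaling $X$ shows that such a flow has $\Ric\ge0$. The class contains all
ancient solutions with nonnegative curvature operator \cite{H}, and more
generally those for which $\M\times\R^2$ has nonnegative isotropic curvature
\cite{Br}. By \cite{Ch} it therefore contains all ancient solutions of
dimension $2$ or $3$. It also contains the steady gradient solitons with
$\Ric\ge0$ \cite{MZ}. Our main result is the following.

\begin{theorem}\label{th1}
Let $(\M^n,g(t))$ be an ancient Harnack solution, $x\in\M$ and $\tau>0$.

(i) Let $z$ be any point with $\ell(z,\tau)\le A$, and put
\[
d=d_\tau(x,z),\qquad D=1+d/\sqrt\tau,\qquad V=|B_\tau(z,\sqrt\tau)|_\tau .
\]
Then, with $C=C(n,A)$,
\be\label{main}
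\frac1V\exp\Big(-\frac{d^2}{4\tau}-CD\Big)\le G(x,\tau)\le
\frac1V\exp\Big(-\frac{d^2}{4\tau}+CD\Big).
\ee
One can always take $A=n/2$. If $R(x_0,\sigma)\le D_0/\sigma$ for
$0<\sigma\le\tau$, one can take $z=x_0$ and $A=D_0$.

(ii) For every $\e>0$,
\[
G(x,\tau)\le\frac{C(n,\e)}{|B_0(x,\sqrt\tau)|_0}
\exp\Big(-\frac{d_0^2(x,x_0)}{(4+\e)\tau}\Big).
\]
\end{theorem}

\emph{Remark.} Part (ii) is \cite[Theorem 1.1(i)]{Z} without the noncollapsing
and Type I hypotheses. Part (i) with $z=x_0$ contains
\cite[Theorem 1.1(ii)]{Z}, since there $V$ is comparable to $\tau^{n/2}$. The
constant $4$ is optimal on $\R^n$. So is the order of the error term, given
that $z$ may be moved by a multiple of $\sqrt\tau$. Without a curvature bound,
$z$ cannot be replaced by $x_0$ in (i); see the proof of Theorem \ref{th2}.

\section{Proof of Theorem \ref{th1}: the two-sided bound}

The proof has six steps. In this section $C$ depends only on $n$ and $A$. Since
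$\Ric\ge0$, distances and volumes increase with backward time, and the
Bishop--Gromov comparison holds at each time. Perelman \cite[\S7.2]{P} derived
from \eqref{H} that, almost everywhere,
\be\label{ell}
|\nabla\ell|^2+R+|\partial_\tau\ell|\le C\ell/\tau .
\ee

\medskip
{\bf Step 1.} \emph{Locating the measures.}

Let $\gamma:[\sigma,\tau]\to\M$ be a curve from $p$ to $y$, and let $\varphi$
be $1$-Lipschitz for $g_\tau$. By Lemma \ref{grad}, the function
$P_{s,\tau}\varphi$ is $1$-Lipschitz for $g_s$, and
\[
\Big|\frac d{ds}P_{s,\tau}\varphi(\gamma(s))\Big|\le
\sqrt{R+|\gamma'|^2}+\sqrt{\frac n{2(\tau-s)}} .
\]
Apply this to smooth bounded approximations of $d_\tau(y,\cdot)$ and integrate:
\be\label{mean}
\int d_\tau(y,\cdot)\,d\nu^\tau_{p,\sigma}\le
\int_\sigma^\tau\sqrt{R+|\gamma'|^2}\,ds+\sqrt{2n(\tau-\sigma)} .
\ee
On a curve realizing $\ell(y,\tau)$, the Cauchy--Schwarz inequality gives
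\be\label{CS}
\int_0^\tau\sqrt{R+|\gamma'|^2}\,ds\le2\sqrt{\tau\ell(y,\tau)} .
\ee
Hence
\be\label{center}
\int d_\tau(y,\cdot)\,d\nu^\tau\le2\sqrt{\tau\ell(y,\tau)}+\sqrt{2n\tau}.
\ee
Only $R\ge0$ was used here. In particular $z$ is within $C\sqrt\tau$ of every
$H_n$-center, with no entropy bound, so \eqref{main} holds for $H_n$-centers too.

\medskip
{\bf Step 2.} \emph{Estimates near $(x,\tau)$.}

The quantities in \eqref{main} scale correctly, and we shall always scale so
that $1\le\tau\le2$. By \eqref{ell}, $\sqrt\ell$ is $C$-Lipschitz in space and
$\log\ell$ is $C$-Lipschitz in time on $[\tau/2,2\tau]$. Therefore
$\ell(x,\tau)\le CD^2$, and
\be\label{Rloc}
R(w,\sigma_2)\le CD^2\quad\text{if } d_{\sigma_1}(x,w)\le C
\text{ and }\sigma_1,\sigma_2\in[\tau/2,2\tau].
\ee

Let $\sigma<\sigma'$ lie in $[\tau/2,2\tau]$, with
$\frac1{3D}\le\sigma'-\sigma\le\frac1D$. Let $B=B_\sigma(x,a)$ with $a\le C$.
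We claim that
\be\label{loc}
B\subset B_{\sigma'}(x,C),\qquad
G(w,\sigma)\le e^{CD}G(w',\sigma')\quad\text{for all }w,w'\in B .
\ee
For $w\in B$, \eqref{mean} along the constant curve and \eqref{Rloc} give
$\int d_{\sigma'}(w,\cdot)\,d\nu^{\sigma'}_{w,\sigma}\le C$. With
$\varphi=d_{\sigma'}(x,\cdot)$ it follows that
\[
\varphi(w)\le P_{\sigma,\sigma'}\varphi(w)+C
\le P_{\sigma,\sigma'}\varphi(x)+a+C\le C .
\]
This is the inclusion. Now join $w$ to $x$ and $x$ to $w'$ by minimal
$g_{\sigma'}$-geodesics, and run this path at constant speed during
$[\sigma,\sigma']$. Along it $R+|\gamma'|^2\le CD^2$, so
$\int(R+|\gamma'|^2)\le CD$. Lemma \ref{harnack} gives the rest of \eqref{loc}.

\medskip
{\bf Step 3.} \emph{The upper bounds.}

Scale so that $\tau=1$, and let $\sigma'=1+1/D$ and $B=B_1(x,1)$. By
\eqref{loc},
\[
G(x,1)\,|B|_{\sigma'}\le e^{CD}\nu^{\sigma'}(B),\qquad\text{and}\qquad
|B|_{\sigma'}\ge|B|_1\ge D^{-n}V .
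\]
The function $d_1(z,\cdot)$ is $1$-Lipschitz for $g_{\sigma'}$ and is at least
$d-1$ on $B$. Its $\nu^{\sigma'}$-mean is at most $C$, by \eqref{center} and
\eqref{ell}. So the concentration inequality \eqref{conc} gives
\[
\nu^{\sigma'}(B)\le\exp\Big(-\frac{(d-C)_+^2}{4(1+1/D)}\Big)\le e^{-d^2/4+CD}.
\]
This proves the upper bound in \eqref{main}.

For (ii) take $A=n/2$. By \eqref{CS}, $d_0(x_0,z)\le C$, hence
$d_0(x_0,x)\le d+C$. If $w\in B_0(x_0,1)$, Step 1 gives
$\int d_1(z,\cdot)\,d\nu^1_{w,0}\le C$, so $\nu^1_{w,0}(B_1(z,2C))\ge1/2$.
Integrate this in $w$. Since $R\ge0$, we have
$\int G(y,1;w,0)\,dg_0(w)\le1$, and therefore
\[
|B_0(x_0,1)|_0\le2|B_1(z,2C)|_1\le CV .
\]
Thus $|B_0(x,1)|_0\le CD^nV$, and (ii) follows from the bound just proved.

\medskip
{\bf Step 4.} \emph{Backward time is a convex function.}

On $\M\times\R$, with $\sigma=\rho^2$, consider the metric
\[
\tilde g=g_{\rho^2}+4(1+\rho^2R)\,d\rho^2=g_\sigma+N\,d\sigma^2,
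\qquad N=R+\frac1\sigma .
\]
It is smooth, and it is complete because $\tilde g\ge g_0+4d\rho^2$. Where
$\rho\ne0$ we use $\sigma$ as the coordinate with index $0$. Then
\[
\tilde\Gamma^0_{ij}=-\frac{R_{ij}}N,\qquad
\tilde\Gamma^0_{0i}=\frac{\partial_iR}{2N},\qquad
\tilde\Gamma^0_{00}=-\frac{\partial_tR+\sigma^{-2}}{2N},
\]
so that
\[
\tilde\nabla^2\sigma\,(X+\partial_\sigma,X+\partial_\sigma)
=\frac{H(X)+\sigma^{-2}}{2N}\ge0 .
\]
By homogeneity and continuity, $\sigma$ is convex on all of $\M\times\R$.

Let $(\gamma(\lambda),\rho(\lambda))$, $0\le\lambda\le1$, be a minimal geodesic
from $(x_0,0)$ to $(x,1)$, and let $\tilde d$ be its length. The function
$\sigma(\lambda)=\rho(\lambda)^2$ is smooth, convex and nonnegative, with
$\sigma(0)=0$ and $\sigma(1)=1$. Consequently
\be\label{convex}
\sigma\le\lambda,\qquad 0\le\sigma'\le\frac{1-\sigma}{1-\lambda},\qquad
|\gamma'|^2+R\sigma'^2\le\tilde d^{\,2}.
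\ee

\medskip
{\bf Step 5.} \emph{An entropy estimate.}

Let $0<\e\le1/2$ and $\theta_1=1+2\e$. We claim that, for every smooth
$\varphi>0$ which is constant outside a compact set,
\be\label{ent}
\int\log\varphi\,d\nu^{\theta_1}_{x,1}\le\log\int\varphi\,d\nu^{\theta_1}
+\frac{\tilde d^{\,2}}{4(1-\e)}+\frac{2n}\e .
\ee
Put
\[
\theta(\lambda)=2\e+(1-\e)\lambda+\e\big(1-\sqrt{1-\sigma(\lambda)}\,\big).
\]
This function increases from $2\e$ to $\theta_1$. For $\lambda<1$,
\be\label{theta}
\theta-\sigma\ge\e+\lambda-\sigma\ge\e,\qquad
\theta'=1-\e+\frac{\e\sigma'}{2\sqrt{1-\sigma}} .
\ee
Let $U_\theta=\log P_{\theta,\theta_1}\varphi$. It satisfies
$\partial_\theta U+\Delta U=-|\nabla U|^2$. Define
\[
\Phi(\lambda)=\big(P_{\sigma,\theta}U_\theta\big)(\gamma),\qquad
Q(\lambda)=\big(P_{\sigma,\theta}|\nabla U_\theta|^2\big)(\gamma),
\]
where $\gamma,\sigma,\theta$ are evaluated at $\lambda$. Then $\Phi(1)$ is the
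left side of \eqref{ent}. By Jensen's inequality,
$\Phi(0)\le\log\int\varphi\,d\nu^{\theta_1}$.

The derivative of $P_{\sigma,\theta}U_\theta$ in $\theta$ is
$-P_{\sigma,\theta}|\nabla U_\theta|^2$. Its derivative in the direction
$(\gamma',\sigma')$ is controlled by Lemma \ref{grad} and \eqref{convex}. Hence
\[
\Phi'\le-\theta'Q+
\Big(\tilde d^{\,2}+\frac{n\sigma'^2}{2(\theta-\sigma)}\Big)^{1/2}Q^{1/2}
\le\frac{\tilde d^{\,2}}{4(1-\e)}
+\frac n8\cdot\frac{\sigma'^2}{\theta'(\theta-\sigma)} .
\]
We estimate the last fraction by \eqref{convex} and \eqref{theta}. Where
$1-\sigma\le2(1-\lambda)$ we have $\sigma'\le2$, and the fraction is at most
$8/\e$. Elsewhere $\theta-\sigma\ge\lambda-\sigma\ge(1-\sigma)/2$, and the
fraction is at most $4\sigma'/(\e\sqrt{1-\sigma})$. Its integral over $[0,1]$
is thus at most $16/\e$, which proves \eqref{ent}.

\medskip
{\bf Step 6.} \emph{The lower bound.}

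Take $\e=1/(3D)$ and scale so that $\tau=1+3\e$. We can reach $(x,1)$ from
$(x_0,0)$ in three stages: along a curve realizing $\ell(z,\tau)$, then along a
minimal $g_\tau$-geodesic from $z$ to $x$, and then along
$\{x\}\times[1,\tau]$. By \eqref{CS} and \eqref{Rloc}, their $\tilde g$-lengths
are at most $C$, $d$ and $C\e D$. So $\tilde d\le d+C$, and the last two terms
of \eqref{ent} add up to at most $d^2/(4\tau)+CD$.

By \eqref{mean} and \eqref{Rloc},
$\int d_{\theta_1}(x,\cdot)\,d\nu^{\theta_1}_{x,1}\le C_1$ with $C_1=C_1(n,A)$.
Let $B=B_{\theta_1}(x,C_1+2)$. By \eqref{conc},
\[
\nu^{\theta_1}_{x,1}(\M\setminus B)\le e^{-1/(2\e)}\le\e .
\]
Put $q=\nu^{\theta_1}(B)$. By approximation, \eqref{ent} applies to the
function equal to $1$ on $B$ and to $q$ elsewhere. This gives
\[
\e\log q\le\log(2q)+\frac{d^2}{4\tau}+CD .
\]
Since $\e=1/(3D)$, we conclude that $q\ge\exp(-d^2/(4\tau)-CD)$. Finally,
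\eqref{loc} with $\sigma=\theta_1$ and $\sigma'=\tau$ yields
\[
q\le e^{CD}G(x,\tau)\,|B|_{\theta_1},\qquad
|B|_{\theta_1}\le|B_\tau(x,C)|_\tau\le CD^nV .
\]
This is the lower bound in \eqref{main}. The last assertion of (i) follows by
testing $\ell(x_0,\tau)$ on the constant curve. \qed

\section{Applications: upper bounds corresponding to Perelman's lower bound}

We begin with ancient solutions. Here $V$ is as in Theorem \ref{th1}, with
$A=n/2$.

\begin{theorem}\label{th2}
On an ancient Harnack solution, for every $\e>0$,
\[
\frac1V\,e^{-\ell-C(n)(1+\sqrt\ell)}\le G\le
\frac{C(n,\e)}V\,e^{-(\frac34-\e)\ell}.
\]
The coefficients $1$ and $\frac34$ of $\ell$ are optimal for every $n\ge2$.
\end{theorem}

\begin{proof}
Let $\tau=1$. Applying \eqref{center} to $x$ and to $z$ gives
$d\le2\sqrt{\ell(x,1)}+C$, so the lower bound follows from \eqref{main}. For
the upper bound it is enough to show, for all $\e>0$, that
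\be\label{third}
\ell(x,1)\le(\tfrac13+\e)d^2+C(n,\e).
\ee
Fix $\delta\in(0,1)$. Let $p$ be the position at time $\delta$ of a curve
realizing $\ell(z,1)$. Write $E=R+|\gamma'|^2$ and let
$L_0(w)=\inf\int_\delta^1E\,d\sigma$, over curves from $p$ to $w$. Then
$L_0(z)\le n/\sqrt\delta$.

As for the reduced distance, minimizers exist, $L_0$ is locally Lipschitz, and
$\nabla L_0=2\gamma'(1)$ almost everywhere. A minimizer satisfies
$\nabla_{\gamma'}\gamma'+2\Ric(\gamma')=\frac12\nabla R$, and hence
$E'=-H(\gamma')\le0$. This monotonicity has two consequences. First,
$|\nabla L_0|^2\le4E(1)\le4L_0/(1-\delta)$, so
\[
\sqrt{L_0(x)}\le\sqrt{L_0(z)}+d/\sqrt{1-\delta}.
\]
Second, Chebyshev's integral inequality gives
\[
\ell(x,1)\le\frac n2+\frac12\int_\delta^1\sqrt\sigma\,E\,d\sigma
\le\frac n2+\frac{L_0(x)}{3(1-\delta)} .
\]
Taking $\delta$ small proves \eqref{third}.

The coefficient $1$ is attained on $\R^n$. For $\frac34$, take the cigar or the
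Bryant soliton, with $\Ric=\nabla^2F$, $R+|\nabla F|^2=1$ and
$F\ge0=F(x_0)$. Along the flow $\partial_\sigma F=|\nabla F|^2$. For a loop
$\gamma$ at $x_0$, the function $q(\sigma)=F(\gamma(\sigma),\sigma)\ge0$
vanishes at both ends and satisfies $R+|\gamma'|^2\ge1-2q'$. Integrating by
parts, we see that the constant loop minimizes, so $\ell(x_0,\tau)=\tau/3$.

On the other hand, \eqref{mean} and \eqref{center} give
$d_\tau(x_0,z)\le\tau+C\sqrt\tau$, and \eqref{third} gives
$d_\tau(x_0,z)\ge(1-o(1))\tau$ as $\tau\to\infty$. By \eqref{main},
\[
V\,G(x_0,\tau)=e^{-\tau/4+o(\tau)}=e^{-(\frac34+o(1))\ell(x_0,\tau)} .\qedhere
\]
\end{proof}

Next we drop the Harnack inequality, and the flow need not be ancient.

\begin{theorem}\label{th3}
Let $\tau<T$ and $\Lambda\ge0$, and suppose $R\ge-\Lambda/\tau$ on
$\M\times[0,\tau]$.

(i) We have
\[
\int_\M e^{\ell(x,\tau)/4}\,G(x,\tau)\,dg_\tau(x)\le e^{2n+\Lambda}.
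\]

(ii) Let $0<r\le\sqrt\tau$ and $\tau+r^2<T$. Suppose that the lower bound on
$R$ holds up to time $\tau+r^2$, and that $|\Ric|\le r^{-2}$ on
$B_\tau(x,r)\times[\tau-r^2,\tau+r^2]$. Then
\[
G(x,\tau)\le\frac{C(n,\Lambda)}{|B_\tau(x,r)|_\tau}\,e^{-\ell(x,\tau)/5}.
\]
\end{theorem}

\begin{proof}
Let $\tau=1$, $\bar R=R+\Lambda\ge0$ and $G=e^{-f}$. Put
\[
L(\cdot,\sigma)=2\sqrt\sigma\,\ell(\cdot,\sigma)+\tfrac23\Lambda\sigma^{3/2}
=\inf_\gamma\int_0^\sigma\sqrt s\,(\bar R+|\gamma'|^2)\,ds\ge0 .
\]

(i) We use $L$ as an exponential weight, in the manner of Davies. It is locally
Lipschitz and proper in space, and
$\partial_\sigma L+|\nabla L|^2/(4\sqrt\sigma)=\sqrt\sigma\bar R$ almost
everywhere \cite[\S7]{P}. For $k>0$ the function $\xi=\frac18\min(L,k)$ is
constant outside a compact set, and
\[
\partial_\sigma\xi\le\frac{\sqrt\sigma}8\bar R-\frac2{\sqrt\sigma}|\nabla\xi|^2 .
\]
Let $J(\sigma)=\int e^\xi\,d\nu^\sigma$. Then
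\[
J'=\int\big(\partial_\sigma\xi+\langle\nabla\xi,\nabla f\rangle\big)
e^\xi\,d\nu^\sigma .
\]
Multiply \eqref{KZ} by $\eta^2e^{\xi-f}$, where $\eta$ is a cutoff function, and
integrate by parts. Letting $\eta\to1$ and $\sup|\nabla\eta|\to0$, we obtain
\[
\int\big(|\nabla f|^2-2\langle\nabla\xi,\nabla f\rangle+\bar R\big)e^\xi\,
d\nu^\sigma\le\Big(\frac{2n}\sigma+2\Lambda\Big)J .
\]
Subtract $\sqrt\sigma/2$ times the left side from $J'$. The remaining integrand
is at most $e^\xi$ times
\[
-\frac2{\sqrt\sigma}|\nabla\xi|^2-\frac{\sqrt\sigma}2|\nabla f|^2
+(1+\sqrt\sigma)|\nabla\xi||\nabla f|\le0 .
\]
Hence $J'\le(n/\sqrt\sigma+\Lambda\sqrt\sigma)J$. As $\sigma\to0$, the measure
$\nu^\sigma$ concentrates at distance $O(\sqrt\sigma)$ from $x_0$, where
$L=O(\sqrt\sigma)$. So $J(0+)=1$ and $J(1)\le e^{2n+\Lambda}$. Now let
$k\to\infty$.

(ii) Write $\ell_0=\ell(x,1)$ and $\ell_*=1+\max(\ell_0,0)$. With a small
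absolute constant $\e$, put
\[
\delta_1=\e r^2/\ell_*,\qquad\delta=\e\delta_1,\qquad B=B_1(x,\sqrt\delta).
\]
On $B_1(x,r)\times[1-\delta_1,1+\delta]$ we have
$e^{-2\e}g_1\le g_\sigma\le e^{2\e}g_1$ and $|R|\le nr^{-2}$. Let $w\in B$, and
let $\gamma$ realize $L(w,1+\delta)$.

Suppose $\gamma$ is outside $B_1(x,r)$ at some time in $[1-\delta_1,1+\delta]$.
Then it covers a $g_1$-distance $r/2$ within that ball in time at most
$2\delta_1$. So $L(w,1+\delta)\ge r^2/(16\delta_1)\ge2\ell_*$.

Otherwise, reparametrize this last piece of $\gamma$ linearly over
$[1-\delta_1,1-\delta]$, and go from $w$ to $x$ along a minimal $g_1$-geodesic
during $[1-\delta,1]$. This gives $2\ell_0\le(1+10\e)L(w,1+\delta)+C$.

In both cases $\ell(w,1+\delta)\ge\frac9{10}\ell_0-C$. By (i) at time
$1+\delta$, it follows that $\nu^{1+\delta}(B)\le Ce^{-9\ell_0/40}$. Lemma
\ref{harnack} gives $G(x,1)\le CG(w,1+\delta)$ for $w\in B$, and volume
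comparison gives $|B_1(x,r)|_1\le C\ell_*^{n/2}|B|_{1+\delta}$. Therefore
\[
G(x,1)\,|B_1(x,r)|_1\le C\ell_*^{n/2}e^{-9\ell_0/40}\le Ce^{-\ell_0/5}.\qedhere
\]
\end{proof}

We do not claim that the constants $\frac14$ and $\frac15$ are optimal. Recall
that $\tau^{n/2}G$ is bounded in terms of the Nash entropy at the pole
\cite[Theorem 7.1]{B}, \cite{CMZ}. By taking a geometric mean with this bound,
one can make the volume in (ii) enter with an arbitrarily small power, at the
expense of the constant $\frac15$. The next theorem shows that the power cannot
be zero.

\begin{theorem}\label{th4}
For every $n\ge5$ and $c>0$ there is a complete Ricci flow on
$\M^n\times(-1,0]$, with $R>0$ and with curvature bounded on compact time
intervals, and a point $x_0$ such that
\[
G(x_0,\tau)\,e^{c\,\ell(x_0,\tau)}\to\infty\qquad\text{as }\tau\to1 .
\]
\end{theorem}

The Nash entropy at $(x_0,0)$ stays bounded as $\tau\to1$, because it is
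nonpositive and $\frac d{d\tau}\int f\,d\nu^\tau=\int(|\nabla f|^2+R)\,d\nu^\tau>0$.
We do not know whether such examples exist in dimensions $3$ and $4$.

\begin{proof}
Taking products with Euclidean space, we may assume $n=5$. The flow will be an
expanding soliton whose scalar curvature is concentrated near the minimum of its
potential. The solitons belong to the family studied by Dancer and Wang
\cite{DW}. Angenent and Knopf \cite{AK} analyzed this family near B\"ohm's Ricci
flat metric \cite{Bo}. What we need in addition is control of the sign and size
of $R$.

\medskip
{\bf Step 1.} \emph{Reduction to a property of expanders.}

Let $(\M^5,g,\phi)$ be complete, with bounded curvature and $R>0$, and suppose
\[
\Ric+\tfrac12g=\nabla^2\phi,\qquad R+|\nabla\phi|^2=\phi .
\]
Suppose that $\phi$ grows quadratically, that the volume grows polynomially, and
that $\phi$ attains its minimum $R_0=R(x_0)$ at $x_0$. Put
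\[
R_{\rm av}=\int Re^{-\phi}dg\Big/\int e^{-\phi}dg .
\]
With $s=1+t=1-\tau$, the flow is $s\Psi_s^*g$, where $\Psi_s$ is generated by
$-\nabla\phi/s$ and $\Psi_1={\rm id}$.

For a loop $\gamma$ at $x_0$, parametrized by $s$, the function
$q(s)=\phi(\Psi_s\gamma(s))-R_0\ge0$ vanishes at both ends. Completing the square
gives $R+|\gamma'|^2\ge(R_0+q)/s+2q'$. Multiply by $\sqrt{1-s}$ and integrate by
parts. The terms containing $q$ are nonnegative, so
\[
\ell(x_0,\tau)\ge\big(\tfrac12R_0-o(1)\big)\log(1/s)\qquad\text{as }s\to0 .
\]

In the time variable $\log s$, and after the change of variables $\Psi_s$, the
heat equation becomes that of $\Delta+\nabla\phi\cdot\nabla$ on $(\M,g)$. If $p$
denotes its kernel with respect to $e^\phi dg$, then
\[
G(x_0,\tau)=s^{-5/2}e^{R_0}\,p_{\log(1/s)}(x_0,x_0).
\]
As $u\to\infty$, $-u^{-1}\log p_u(x_0,x_0)$ tends to the bottom $\lambda_0$ of
the spectrum \cite[Theorem 10.24]{G}. The test function $e^{-\phi}$ and the
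identity $\Delta\phi=R+\frac52$ give $\lambda_0\le\frac52+R_{\rm av}$. So
$G(x_0,\tau)\ge s^{R_{\rm av}+o(1)}$. It thus suffices to find such solitons with
$R_{\rm av}/R_0$ arbitrarily small.

\medskip
{\bf Step 2.} \emph{The equations.}

On $\R^3\times S^2$ take $g=dr^2+a(r)^2g_{S^2}+b(r)^2g_{S^2}$ and $\phi=\phi(r)$,
with
\[
a(0)=b'(0)=\phi'(0)=0,\quad a'(0)=1,\quad b(0)=\beta,\quad
\phi(0)=R_0,\quad\phi''(0)=\tfrac56+\tfrac13R_0 .
\]
Here $\beta>0$ is small and $0<R_0\le1$. The last condition says that
$R(0)=R_0$. This regular singular initial value problem has a smooth local
solution. The solution depends continuously on the data and on the soliton
constant; see \cite{Bu,DW,AK}. Put
\[
\varrho=\sqrt{3ab},\quad m=\varrho',\quad\psi=\log\frac ab,\quad
S=\Ric(\partial_r,\partial_r),\quad
\mathcal E=\varrho^2\psi'^2+12(\cosh\psi-1).
\]
The formulas for the curvature of a warped product give
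\be\label{geo}
m'=-\frac\varrho4(S+\psi'^2),\qquad \varrho^2(R-2S)=12(1-m^2)+\mathcal E .
\ee
The soliton equation gives $S(0)=(1+R_0)/3$ and
\begin{gather}
\phi''=\tfrac12+S,\qquad R'=-2\phi'S,\qquad 4m\phi'/\varrho=R-S+2,\label{sol}\\
\psi''+(4m/\varrho+\phi')\psi'+6\varrho^{-2}\sinh\psi=0.\label{psi}
\end{gather}
From these we obtain
\be\label{S}
S'=\phi'(\psi'^2-S)+\frac m\varrho(R-5S),\qquad
\mathcal E'=-2\Big(\frac{3m}\varrho+\phi'\Big)\varrho^2\psi'^2 .
\ee

We work on the maximal interval on which $R>0$. The mean curvature
$h=4m/\varrho$ satisfies $h'=-(h+\phi')h+2a^{-2}+2b^{-2}+2$, so $m>0$. As long as
$S>0$ we have $\phi'\ge r/2$, and \eqref{S} gives
\be\label{Spos}
(\varrho^5e^\phi S)'\ge\varrho^5e^\phi\phi'\psi'^2\ge0 .
\ee
So $S$ stays positive. It follows that $R$, $m$ and $\mathcal E$ decrease, that
$S\le3$, and that $r/2\le\phi'\le7r/2$. In particular the solution continues for
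as long as $R>0$. Where $\varrho\le1$, \eqref{geo} and \eqref{sol} yield
\be\label{m}
11\le12m^2\le12+\mathcal E+6\varrho^2,\qquad\phi'\le\varrho .
\ee

\medskip
{\bf Step 3.} \emph{Decay away from the central sphere.}

Below, $C$ is independent of $\beta$ and $R_0$. Let a dot denote $\varrho\,d/dr$.
Then \eqref{psi} reads
\[
\ddot\psi+(3m+\varrho\phi')\dot\psi+6\sinh\psi=0,\qquad
\mathcal E=\dot\psi^2+12(\cosh\psi-1).
\]
As $\beta\to0$, the metric $\beta^{-2}g$ converges smoothly on compact sets,
uniformly in $R_0$, to the Ricci flat solution. For that solution $\phi'=0$ and
$m^2=1+\mathcal E/12$. The equation is then a damped oscillator, so
$\mathcal E\to0$ as $r\to\infty$. Hence, for any $\eta>0$, there is $K$ such that
$\mathcal E\le\eta$ at $r=K\beta$ for all small $\beta$. For $r\le K\beta$ the
convergence also gives $\varrho\le C\beta$ and
\[
\varrho^2\mathcal E=9(a'b-ab')^2+18(a-b)^2\le C\beta^2 .
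\]

The form $\mathcal F=\dot\psi^2+3\psi\dot\psi+6\psi^2$ is positive definite, and
$\dot{\mathcal F}=-3\mathcal F$ along solutions of
$\ddot\psi+3\dot\psi+6\psi=0$. By \eqref{m}, we can therefore fix $\eta$ so small
that, wherever $\mathcal E\le\eta$ and $\varrho\le\eta$, $\mathcal F$ is comparable
to $\mathcal E$ and $\dot{\mathcal F}\le-\frac52m\mathcal F$. There
$\varrho^{5/2}\mathcal F$ is nonincreasing. Moreover \eqref{sol}, \eqref{S} and
\eqref{m} give
\[
\big(\varrho^5(5S-R)\big)'=\varrho^5\phi'(5\psi'^2-3S)\le5\varrho^4\mathcal E .
\]
We conclude that, for $\varrho\le\eta$,
\be\label{decay}
\mathcal E\le C(\beta/\varrho)^{5/2},\qquad 5S-R\le C(\beta/\varrho)^{5/2}.
\ee

\medskip
{\bf Step 4.} \emph{The choice of $R_0$.}

Let $\varrho_*=\beta^{1/20}$. Consider the set of those $R_0\in(0,1]$ for which
$R>\beta^{9/4}$ on $\{\varrho\le\varrho_*\}$. This set is open and bounded away
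from $0$. It contains $1$, because $R\ge R_0-6\varrho^2$ by \eqref{sol} and
\eqref{m}. Let $R_0$ be its infimum. Then $R=\beta^{9/4}$ at $\varrho=\varrho_*$.
At that point, \eqref{geo} and \eqref{decay} give
\[
12(1-m^2)\ge\tfrac35\beta^{47/20}-C\beta^{19/8}>0
\]
for small $\beta$. Since $m$ is positive and decreasing, \eqref{geo} now keeps
$\varrho^2R$ above a positive constant. So $R$ never vanishes, and the soliton is
complete with $R>0$. Its volume grows polynomially.

The curvature is bounded. Indeed, for $r\ge1$ the quantities $\psi$, $\psi'$, $m$
and $1/\varrho$ are bounded. Integrating \eqref{psi} with the factor
$e^\phi\varrho^4$ gives $|\psi'|=O(1/r)$. Together with \eqref{sol}, this bounds
$\phi'a'/a$ and $\phi'b'/b$, hence the Ricci tensor. It then bounds $a''/a$ and
$b''/b$, and so all sectional curvatures.

By \eqref{Spos},
\[
S(r)\ge C^{-1}\varrho(r)^{-5}\int_0^r\varrho^5\psi'^2\,u\,du\qquad(r\le1).
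\]
The right side is scale invariant. By the convergence in Step 3 it is at least
$C^{-1}$ for $\beta\le r\le2\beta$. Hence
$R_0\ge\int_\beta^{2\beta}2\phi'S\,dr\ge\beta^2/C$.

Finally, $e^{-\phi}dg$ is proportional to $e^{-\phi}\varrho^4dr$. By \eqref{m},
the region $\{\varrho\le\varrho_*\}$ carries a fraction at most $C\varrho_*^5$ of
its mass. Outside this region $R\le\beta^{9/4}$. Therefore
\[
R_{\rm av}\le\beta^{9/4}+CR_0\varrho_*^5\le C\beta^{1/4}R_0 .
\]
Taking $\beta$ small completes the proof.
\end{proof}

\section{Appendix}

We prove here the two differential inequalities used above. Both hold on any
flow as in the introduction. By Shi's estimates, the derivatives of the curvature
are bounded on compact time intervals. So the solutions below have bounded
derivatives, and the maximum principle applies to them.

For a fixed metric, the first estimate goes back to Bakry and Ledoux \cite{BL}.
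For the Ricci flow, gradient estimates of this type are due to Flaim and Hupp
\cite{FH}. They are dual to the transport inequalities of Topping \cite{T} and
Lott \cite{Lo}. The concentration inequality follows from the work of Hein and
Naber \cite{HN}.

\begin{lemma}\label{grad}
Let $\varphi$ be smooth with all derivatives bounded, and let
$u(\cdot,\sigma)=P_{\sigma,\tau}\varphi$. For every tangent vector $X$ and every
$k\in\R$,
\be\label{BL}
\big(\langle X,\nabla u\rangle+k\,\partial_\sigma u\big)^2\le
\Big(|X|^2+k^2\Big(R+\frac n{2(\tau-\sigma)}\Big)\Big)
P_{\sigma,\tau}|\nabla\varphi|^2 .
\ee
If $\varphi$ is any $1$-Lipschitz function for $g_\tau$ and $r\ge0$, then
\be\label{conc}
\nu^\tau_{p,\sigma}\{\varphi\ge P_{\sigma,\tau}\varphi(p)+r\}
\le e^{-r^2/(4(\tau-\sigma))} .
\ee
\end{lemma}

\begin{proof}
Let $s=\tau-\sigma$. Under the Ricci flow,
\[
\Box|\nabla u|^2=-2|\nabla^2u|^2,\qquad
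\Box\Delta u=2\langle\Ric,\nabla^2u\rangle,\qquad\Box R=2|\Ric|^2 .
\]
For $\mu\in\R$ put
$Z=|\nabla u|^2+2\mu s\Delta u-\mu^2s^2\big(R+\frac n{2s}\big)$. Then
\[
\Box Z=-2\Big|\nabla^2u-\mu s\Ric-\frac\mu2g\Big|^2\le0,
\]
and $Z=|\nabla\varphi|^2$ at $s=0$. So $Z\le P_{\sigma,\tau}|\nabla\varphi|^2$ for
every $\mu$. This forces $R+\frac n{2s}\ge0$ and
\[
(\Delta u)^2\le\Big(R+\frac n{2s}\Big)
\big(P_{\sigma,\tau}|\nabla\varphi|^2-|\nabla u|^2\big).
\]
Since $\partial_\sigma u=-\Delta u$, \eqref{BL} follows from the Cauchy--Schwarz
inequality.

For \eqref{conc} we may assume, by approximation, that $\varphi$ is smooth and
constant outside a compact set. Let $\mu\ge0$ and
$U=\log P_{\sigma,\tau}e^{\mu\varphi}$. Then $\Box U=|\nabla U|^2$ and
$\Box|\nabla U|^2\le2\langle\nabla U,\nabla|\nabla U|^2\rangle$. Hence
$|\nabla U|\le\mu$ and $U\le\mu P_{\sigma,\tau}\varphi+\mu^2s$. Now apply Markov's
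inequality with $\mu=r/(2s)$.
\end{proof}

The second estimate is due to Kuang and Zhang \cite{KZ} and to Cao \cite{C} on
closed manifolds.

\begin{lemma}\label{harnack}
Suppose $R\ge-\Lambda$ with $\Lambda\ge0$, and write $G(\cdot,\sigma)=e^{-f}$. Then
\be\label{KZ}
2\Delta f-|\nabla f|^2+R\le\frac{2n}\sigma+\Lambda .
\ee
For $0<\sigma<\sigma'$ and any curve $\gamma:[\sigma,\sigma']\to\M$,
\[
G(\gamma(\sigma),\sigma)\le G(\gamma(\sigma'),\sigma')
\Big(\frac{\sigma'}\sigma\Big)^n
\exp\Big(\frac12\int_\sigma^{\sigma'}(R+\Lambda+|\gamma'|^2)\,ds\Big).
\]
\end{lemma}

\begin{proof}
First let $e^{-f}$ be the solution with initial value $\varphi+\e$, where
$0\le\varphi\in C_0^\infty(\M)$ and $\e>0$. Then $f$ and its derivatives are
bounded. Let $W$ be the left side of \eqref{KZ}. By \cite[\S9]{P},
\[
(\partial_\sigma-\Delta+2\nabla f\cdot\nabla)W=-2|\Ric+\nabla^2f|^2 .
\]
Since $2(R+\Delta f)\ge W-\Lambda$, the right side is at most
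$-(W-\Lambda)^2/(2n)$ wherever $W\ge\Lambda$. The maximum principle gives
\eqref{KZ} for this solution. Let $\e\to0$ and $\varphi\to\delta_{x_0}$. The
solutions converge locally smoothly to $G$, which proves \eqref{KZ}. The second
assertion follows by integrating
$2\partial_\sigma f=W-|\nabla f|^2+R$ along $\gamma$.
\end{proof}

\end{document}
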